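\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{definition}{Definition}
\newcommand{\ov}{\overline}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title{On the K\"ahlerness of compact Gauduchon flat surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\nabla^s$ be the line of Gauduchon connections of a Hermitian metric, with the Chern connection at $s=0$ and the Bismut connection at $s=2$. Yang and Zheng proved that a compact Hermitian surface with flat $\nabla^s$ is K\"ahler unless $s=2$. We give a short proof from one formula, the structure equation of a parallel coframe. Wedging this equation with its conjugate settles every $s\neq\frac23$, and differentiating it once settles $s=\frac23$. The first step also recovers the theorems of Yang and Zheng in higher dimensions. An explicit example shows that compactness cannot be dropped when $s=\frac23$.
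\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Problem 87 in Yau's list \cite{Yau} concerns compact Hermitian manifolds whose holonomy, for a connection that may have torsion, is smaller than $U(n)$. The extreme case is that of a flat connection. Among the Hermitian connections, that is, those preserving the metric and the complex structure, Gauduchon \cite{Gauduchon2} singled out a canonical line.

\begin{definition}[Gauduchon connections]
Let $\nabla^c$ and $\nabla^b$ be the Chern and Bismut connections of a Hermitian manifold $(M^n,g)$. For real $s$, put $\nabla^s=(1-\frac s2)\nabla^c+\frac s2\nabla^b$. The member $\nabla^{2/3}$ is called the {\em minimal connection}.
\end{definition}

\begin{question}
For which $s$ can a compact non-K\"ahler Hermitian manifold have flat $\nabla^s$?
\end{question}

The compact manifolds with flat $\nabla^0$ were classified by Boothby \cite{Boothby}, and there are non-K\"ahler ones when $n\geq3$. Those with flat $\nabla^2$ were classified by Wang, Yang and Zheng \cite{WYZ}, and they include the isosceles Hopf surfaces. Yang and Zheng \cite{YZ} conjectured that no other value occurs. The purpose of this note is to give a simpler proof of their main theorem.

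\begin{theorem}[Yang--Zheng \cite{YZ}]\label{main}
If a compact Hermitian surface $(M^2,g)$ has flat $\nabla^s$ for some $s\neq2$, then $g$ is K\"ahler.
\end{theorem}

The proof in \cite{YZ} begins by turning the Bianchi identities into a system of equations for the covariant derivatives of the Chern torsion. A trace of this system handles $s\neq\frac23$. For $s=\frac23$ the system is solved for all eight first derivatives, and a second order Bochner argument follows. Zhao and Zheng \cite{ZZ} carried that proof over to K\"ahler-like connections. Lafuente and Stanfield \cite{LS} then proved the conjecture in all dimensions, by differentiating the same system again and solving four linear equations for quartic invariants of the torsion.

Our proof does not use this system. Its first step works in any dimension, and gives the following as a by-product. Put
$$P_n(s)=2s^2+(n-1)(s^2-8s+4).$$

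\begin{theorem}[cf.\ \cite{YZ}, \cite{FZ}]\label{higher}
Suppose that $(M^n,g)$ is compact, $n\geq3$, and $\nabla^s$ is flat. Then $g$ is K\"ahler in each of the following cases:
\begin{enumerate}
\item $s\neq0$ and $P_n(s)>0$, which holds for every nonzero $s$ outside $(4-2\sqrt3,\,4+2\sqrt3)$;
\item $g$ is locally conformally K\"ahler and $P_n(s)\neq0$.
\end{enumerate}
\end{theorem}

This contains the three higher dimensional theorems of \cite{YZ}. We do not reprove the full result of \cite{LS} for $n\geq 3$.

The idea for Theorem \ref{main} is as follows. Let $\varphi_1,\varphi_2$ be a parallel unitary coframe, $\omega$ the K\"ahler form, and $\eta$ the torsion $1$-form. The form $\sum d\varphi_k\wedge d\ov\varphi_k$ is globally exact, and pure algebra shows that it equals $\frac12(3s-2)(s-2)|\eta|^2\omega^2$. This leaves only $s=\frac23$. For that value the $1$-form $\alpha$ in the structure equation \eqref{structure} below is real, and then $d^2\varphi_k=0$ forces $\eta$ to vanish at each critical point of $|\eta|^2$.

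Several ingredients are borrowed. The parallel frames and the division into two cases come from \cite{YZ}, where the integral formulas of \S3 were first obtained. The exactness just mentioned is the flat case of the Nieh--Yan identity \cite{NY}; a related formula for the Chern connection appears in \cite{YZ0}. Evaluating at a maximum of $|\eta|^2$ is an idea of \cite{LS}, and our identity \eqref{key} can also be read off from the derivative formulas of \cite{YZ} or \cite{LS}. Moroianu and Perri \cite{MP} apply $d^2=0$ to a real version of \eqref{structure} in their study of parallel vector fields. They assume that the Lee form is closed, which we do not. Our contribution is the direct route to the two identities \eqref{square} and \eqref{key} that prove the theorem.

Without compactness, flatness of $\nabla^s$ still implies K\"ahlerness when $s\notin\{0,\frac23,\frac45,2\}$, by \cite[Theorem B]{LS}. Lafuente and Stanfield asked for non-K\"ahler examples with $s=\frac23$ or $s=\frac45$. The structure equation provides one for the first value.

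\begin{proposition}\label{example}
Let $t=w+\ov w-|z|^2$. On the domain $\{t>0\}\subset{\mathbb C}^2$, the metric
$$\omega=\sqrt{-1}\,\big(2t\,dz\wedge d\ov z+\partial t\wedge\dbar t\big)$$
has flat minimal connection and is not K\"ahler.
\end{proposition}

In \S2 we derive the torsion of $\nabla^s$ from the definitions. In \S3 we prove Theorem \ref{higher} and the case $s\neq\frac23$ of Theorem \ref{main}. In \S4 we finish the proof of Theorem \ref{main} and verify the example.

\section{Preliminaries}

Let $(M^n,g)$ be a Hermitian manifold, with $g$ extended bilinearly over ${\mathbb C}$. Let $e_1,\dots,e_n$ be a local unitary frame of type $(1,0)$, with dual coframe $\varphi_1,\dots,\varphi_n$. To avoid factors of $\sqrt{-1}$ we work with
$$\sigma=\sum_k\varphi_k\wedge\ov\varphi_k,\qquad\text{so that}\qquad \omega=\sqrt{-1}\,\sigma,\qquad \ov\sigma=-\sigma.$$
Write $\iota_k$ for the interior product with $\ov e_k$. Then $\iota_k\sigma=-\varphi_k$, and
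\begin{equation}\label{euler}
\sum_k\ov\varphi_k\wedge\iota_k\psi=q\,\psi\qquad\text{for every $(p,q)$-form $\psi$.}
\end{equation}

A Hermitian connection with torsion tensor $T$ has the structure equation
$$d\varphi_k=-\sum_j\theta_{jk}\wedge\varphi_j+\tau_k,\qquad \tau_k=g(T(\cdot,\cdot),\ov e_k).$$
The connection matrix $\theta$ is skew-Hermitian, so it cancels out of $d\sigma$, leaving
\begin{equation}\label{Phi}
d\sigma=\Phi-\ov\Phi,\qquad\text{where}\quad\Phi=\sum_k\ov\varphi_k\wedge\tau_k.
\end{equation}
A change of frame multiplies $(\varphi_k)$ and $(\tau_k)$ by the same unitary matrix. Hence $\Phi$ is a global $3$-form on $M$.

Recall that $\nabla^c$ is the Hermitian connection whose $\tau_k$ have type $(2,0)$, and $\nabla^b$ is the one for which $H=g(T(\cdot,\cdot),\cdot)$ is a $3$-form \cite{Bismut}. The next formula is standard (see \cite{Gauduchon2}), and we include its proof.

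\begin{lemma}\label{torsion}
The torsion forms of $\nabla^s$ are $\tau_k=\iota_k\big((1-s)\,\partial\sigma+\frac s2\,\dbar\sigma\big)$.
\end{lemma}

\begin{proof}
Both sides are affine in $s$, so we check two values. For $s=0$ the form $\Phi$ has type $(2,1)$. Thus $\Phi=\partial\sigma$ by \eqref{Phi}, and $\tau_k=\iota_k\Phi=\iota_k\partial\sigma$. For $s=2$ we have $\tau_k=\iota_kH$ with $H$ real, so \eqref{euler} and \eqref{Phi} give $d\sigma=\sum_{p+q=3}(q-p)H^{p,q}$. Comparing types, $H=\dbar\sigma-\partial\sigma$.
\end{proof}

Now let $n=2$. Wedging with $\sigma$ is an isomorphism from $1$-forms to $3$-forms, so there is a unique $(1,0)$-form $\eta=\sum\eta_k\varphi_k$ with
\begin{equation}\label{lee}
d\sigma=-2(\eta+\ov\eta)\wedge\sigma.
\end{equation}
This is the torsion $1$-form, normalized as in \cite{YZ}, and $g$ is K\"ahler exactly when $\eta=0$. With $|\eta|^2=\sum|\eta_k|^2$ we have
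\begin{equation}\label{volume}
2\,\eta\wedge\ov\eta\wedge\sigma=|\eta|^2\sigma^2=-|\eta|^2\omega^2.
\end{equation}
Put $\alpha=2(s-1)\eta-s\,\ov\eta$. Lemma \ref{torsion} and \eqref{lee} give
\begin{equation}\label{torsion2}
\tau_k=\iota_k(\alpha\wedge\sigma)=\alpha\wedge\varphi_k-s\,\ov\eta_k\,\sigma.
\end{equation}

\section{An exact form on Gauduchon flat manifolds}

In this section $M^n$ is compact and $\nabla^s$ is flat. Near each point we choose the unitary frame to be parallel. Then $\theta=0$ and $d\varphi_k=\tau_k$, so the global form $\Phi$ satisfies
\begin{equation}\label{exact}
d\Phi=\sum_k d\varphi_k\wedge d\ov\varphi_k.
\end{equation}
We apply this first when $n\geq3$. That case is not needed for Theorem \ref{main}, whose proof continues at Lemma \ref{generic}.

\begin{proof}[Proof of Theorem \ref{higher}]
Write $\omega_m=\omega^m/m!$. Use the norm in which the monomials $\varphi_I\wedge\ov\varphi_J$, with increasing multi-indices, are orthonormal, and let $\Lambda$ be the adjoint of wedging with $\omega$. For forms $\beta$, $\gamma$, $\rho$ of types $(2,0)$, $(1,1)$, $(2,1)$, the Lefschetz decomposition and the pointwise Hodge--Riemann relations \cite[\S1.2]{Huybrechts} give
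\begin{gather*}
\beta\wedge\ov\beta\wedge\omega_{n-2}=|\beta|^2\omega_n,\qquad
\gamma\wedge\ov\gamma\wedge\omega_{n-2}=(|\Lambda\gamma|^2-|\gamma|^2)\,\omega_n,\\
\sqrt{-1}\,\rho\wedge\ov\rho\wedge\omega_{n-3}=(|\Lambda\rho|^2-|\rho|^2)\,\omega_n.
\end{gather*}
Take $\rho=\partial\sigma$, so that $\ov\rho=-\dbar\sigma$ and $d\varphi_k=(1-s)\iota_k\rho-\frac s2\iota_k\ov\rho$. The operator $\Lambda$ commutes with $\iota_k$, and $\sum_k|\iota_k\psi|^2=q|\psi|^2$ on $(p,q)$-forms. So \eqref{exact} yields
$$d\Phi\wedge\omega_{n-2}=\Big[(1-s)^2|\rho|^2+\frac{s^2}4\big(|\Lambda\rho|^2-2|\rho|^2\big)\Big]\omega_n.$$
By \eqref{euler} we also have $\Phi=(1-s)\partial\sigma+s\,\dbar\sigma$, hence $d\Phi=(1-2s)\dbar\rho$. Since $\dbar\omega=-\sqrt{-1}\,\ov\rho$, Stokes' theorem gives, in terms of $L^2$ norms,
$$\int_Md\Phi\wedge\omega_{n-2}=(2s-1)\int_M\sqrt{-1}\,\rho\wedge\ov\rho\wedge\omega_{n-3}=(2s-1)\big(\|\Lambda\rho\|^2-\|\rho\|^2\big).$$
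Comparing the two expressions, we get $2s^2\|\rho\|^2+(s^2-8s+4)\|\Lambda\rho\|^2=0$. If $\rho_0$ is the primitive part of $\rho$, then $|\rho|^2=|\rho_0|^2+\frac1{n-1}|\Lambda\rho|^2$. Therefore
$$2(n-1)s^2\,\|\rho_0\|^2+P_n(s)\,\|\Lambda\rho\|^2=0.$$
(This form of the identity also follows from the scalar curvature formulas of Fu and Zhou \cite[Theorem 1.1]{FZ}.) In the first case of the theorem both coefficients are positive. In the second, $\rho_0=0$ and $P_n(s)\neq0$. Either way $\rho=0$.
\end{proof}

\begin{lemma}\label{generic}
A compact Hermitian surface with flat $\nabla^s$ is K\"ahler if $s\neq\frac23,\,2$.
\end{lemma}

\begin{proof}
By \eqref{torsion2}, a parallel unitary coframe satisfies
\begin{equation}\label{structure}
d\varphi_k=\alpha\wedge\varphi_k-s\,\ov\eta_k\,\sigma,\qquad \alpha=2(s-1)\eta-s\,\ov\eta.
\end{equation}
Wedge this with its conjugate $d\ov\varphi_k=\ov\alpha\wedge\ov\varphi_k+s\,\eta_k\,\sigma$ and sum over $k$:
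$$d\Phi=-\alpha\wedge\ov\alpha\wedge\sigma+s\,(\alpha\wedge\eta-\ov\alpha\wedge\ov\eta)\wedge\sigma-s^2|\eta|^2\sigma^2.$$
Since $\alpha\wedge\eta-\ov\alpha\wedge\ov\eta=2s\,\eta\wedge\ov\eta$, the last two terms cancel by \eqref{volume}. Since $\alpha\wedge\ov\alpha=\big(4(s-1)^2-s^2\big)\eta\wedge\ov\eta$, what remains is
\begin{equation}\label{square}
d\Phi=\tfrac12(3s-2)(s-2)\,|\eta|^2\omega^2.
\end{equation}
The left side has integral zero, so $\eta=0$.
\end{proof}

\section{The minimal connection on surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{generic} we may take $s=\frac23$. Then $\alpha=-\frac23(\eta+\ov\eta)$ is real, and \eqref{lee} reads $d\sigma=3\alpha\wedge\sigma$. Apply $d$ to \eqref{structure}. As $\alpha\wedge d\varphi_k=-\frac23\ov\eta_k\,\alpha\wedge\sigma$, the result is
$$d\alpha\wedge\varphi_k=\tfrac23\,(d\ov\eta_k+2\ov\eta_k\,\alpha)\wedge\sigma.$$
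Multiply by $\eta_k$, sum over $k$, and subtract the conjugate equation. Since $\ov\alpha=\alpha$ and $\ov\sigma=-\sigma$, we get
$$d\alpha\wedge(\eta-\ov\eta)=\tfrac23\,\big(d|\eta|^2+4|\eta|^2\alpha\big)\wedge\sigma.$$
Wedging with the $1$-form $\eta-\ov\eta$ kills the left side. Using $(\eta-\ov\eta)\wedge\alpha=-\frac43\eta\wedge\ov\eta$ and \eqref{volume}, we are left with
\begin{equation}\label{key}
(\eta-\ov\eta)\wedge d|\eta|^2\wedge\sigma=\tfrac83\,|\eta|^4\sigma^2.
\end{equation}
At a point where $|\eta|^2$ attains its maximum, the left side vanishes. So the maximum is zero, and $g$ is K\"ahler.
\end{proof}

We end with the example showing that this last step needs a global hypothesis.

\begin{proof}[Proof of Proposition \ref{example}]
The forms $\varphi_1=\sqrt{2t}\,dz$ and $\varphi_2=\partial t=dw-\ov z\,dz$ are a unitary coframe, with $dt=\varphi_2+\ov\varphi_2$ and
$$d\varphi_1=\frac{dt}{2t}\wedge\varphi_1,\qquad d\varphi_2=\frac1{2t}\,\varphi_1\wedge\ov\varphi_1,\qquad d\sigma=\frac{3\,dt}{2t}\wedge\sigma.$$
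Thus $\eta=-\frac3{4t}\varphi_2$, and the metric is not K\"ahler. For $s=\frac23$ we have $\alpha=\frac{dt}{2t}$, and \eqref{torsion2} gives
$$\tau_1=\frac{dt}{2t}\wedge\varphi_1=d\varphi_1,\qquad \tau_2=\frac1{2t}\big(\ov\varphi_2\wedge\varphi_2+\sigma\big)=d\varphi_2.$$
So $\nabla^{2/3}$ has the same torsion as the flat metric connection that makes $\varphi_1$ and $\varphi_2$ parallel. A metric connection is determined by its torsion, so the two coincide.
\end{proof}

\end{document}
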